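\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof for Two-Stage Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In group testing, $s$ defective items hidden among $t$ items must be identified by asking whether chosen pools contain a defective. Vorobyev proved that for $s=2$ two stages of tests attain the information-theoretic bound $(2+o(1))\log_2 t$ in the worst case. We give a short proof of this theorem. It consists of a count based on the identity $2z+z^2=1$ for $z=\sqrt2-1$, followed by a union bound. No entropy function is optimized and no extremal graph lemma is used. The same argument proves Vorobyev's bound for every fixed $s$, in closed form, and his theorem on finding more than half of the defectives.
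\end{abstract}

\section{Introduction}\label{sec::intro}

Group testing goes back to Dorfman~\cite{dorfman}. Among $t$ items, an unknown set of $s$ items is defective. A test is a subset of the items, and its outcome tells us whether this subset contains a defective. An algorithm with $r$ \textit{stages} submits its tests in $r$ batches, and it sees the outcomes of each batch before choosing the next one.

Write $N_r(t,s)$ for the least number of tests with which such an algorithm always identifies the defective set. The corresponding \textit{rate} is
$$
R_r(s)=\varliminf_{t\to\infty}\frac{\log_2t}{N_r(t,s)}.
$$
If the algorithm has to name only $m$ of the defectives, the rate is denoted by $R_r(s,m)$. Thus $R_r(s,s)=R_r(s)$.

An algorithm that makes at most $n$ tests can distinguish at most $2^n$ defective sets. Hence $N_r(t,s)\ge\log_2\binom ts$ and
\begin{equation}\label{eq::inf}
R_r(s)\le 1/s.
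\end{equation}

\subsection{Previous results}

For two defectives, one stage is not enough to attain~\eqref{eq::inf}: Coppersmith and Shearer~\cite{cs} showed that $R_1(2)\le0.4998$. Four stages are enough~\cite{hypergraph}. For two stages, the bound $R_2(2)\ge0.4098$ was obtained in~\cite{strict}.

For general $s$, two-stage algorithms of rate $\Omega(1/s)$ come from selectors~\cite{selectors} and from disjunctive list-decoding codes. The latter give~\cite{bounds}
\begin{equation}\label{eq::old}
R_2(s)\ge\log_2\left(1+\frac{(s-1)^{s-1}}{s^s}\right).
\end{equation}

Vorobyev~\cite{v2019} proved that $R_2(2)=1/2$. In the same paper he improved~\eqref{eq::old} for small $s>2$ and showed that $R_2(s,\lfloor s/2\rfloor+1)\ge1/s$. His first stage is a random constant-weight code. For $s=2$ he excludes large stars and large matchings from the graph of candidate pairs by separate estimates, and combines the two by a graph lemma. The estimates reduce to the maximization of an entropy expression over the weight of the outcome. For $s>2$ he uses Ramsey's theorem, a large-deviation formula from~\cite{almost}, and an optimization over three weights. A later paper~\cite{v2020} uses stars and matchings again, in a three-stage algorithm. We know of no other proof of the two-stage theorem.

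We keep the algorithm and the random ensemble of~\cite{v2019} and replace the analysis. There are two changes.
\begin{enumerate}
\item We bound the number of candidate \textit{items} directly. Each of them costs the same factor $p$ in probability, however the candidate sets overlap. This removes the stars, the matchings and Ramsey's theorem.
\item We obtain $p$ by evaluating a generating function at one point. The estimate holds for all outcomes at once, so nothing remains to be maximized.
\end{enumerate}

The tools are standard. Bounding a coefficient by a value of the generating function is the saddle-point bound~\cite{fs}, and a union bound over all outputs and all long lists is the usual way to obtain list-decodable codes~\cite{elias}. Proposition~\ref{pr::pair} below has close relatives in~\cite{v2020}. The bound $2^d$ appears there, and the appendix of that paper estimates a union of three codewords by comparison with a matrix of independent entries. That comparison is a probabilistic form of our weighted count for pairs.

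\subsection{Outline}
Section~\ref{sec::pre} fixes the notation and recalls the algorithm. Section~\ref{sec::2def} contains the whole proof of $R_2(2)=1/2$. Section~\ref{sec::sDef} extends the argument to $s$ defectives, and Section~\ref{sec::m} treats the search for a part of them. Section~\ref{sec::conclusion} contains closing remarks. The Appendix checks that our closed form implies the general bound of~\cite{v2019}.

\section{Preliminaries}\label{sec::pre}

The items are the elements of $[t]=\{1,\ldots,t\}$. A first stage with $N$ tests is described by a \textit{code} $x_1,\ldots,x_t\subseteq[N]$, where the \textit{codeword} $x_j$ is the set of tests that contain item $j$. If $S$ is the defective set, then the set of positive tests is $\bigcup_{j\in S}x_j$.

As in~\cite{hypergraph,v2019}, to each $y\subseteq[N]$ we attach a hypergraph $H_y$ on $[t]$. Its edges are the $s$-element sets $S$ with $\bigcup_{j\in S}x_j=y$. Let $V_y$ be the union of these edges. The algorithm has two steps.
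\begin{enumerate}
\item Perform the $N$ tests, and let $y$ be the set of positive ones.
\item Test every item of $V_y$ on its own.
\end{enumerate}
The defective set is an edge of $H_y$, so it is found with at most $N+\max_y|V_y|$ tests.

In a \textit{random code of weight $d$}, the codewords are independent and uniformly distributed $d$-element subsets of $[N]$. For any $z>0$, the largest term of the binomial expansion of $(1+z)^N$ provides a weight $d$ such that
\begin{equation}\label{eq::d}
\binom Nd z^d\ge\frac{(1+z)^N}{N+1}.
\end{equation}

\section{Proof for 2 defectives}\label{sec::2def}

Here $s=2$, so every $H_y$ is a graph.

\begin{theorem}\label{th::2def}
$R_2(2)=1/2$. More precisely,
$$
N_2(t,2)\le2\log_2t+O\bigl(\sqrt{\log t}\bigr).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::2def}]
By~\eqref{eq::inf}, it suffices to prove the second statement. Put $z=\sqrt2-1$, choose $d$ as in~\eqref{eq::d}, and take a random code of weight $d$. Set
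$$
p=z^{-d}\Big/\binom Nd\le(N+1)2^{-N/2}.
$$
We need two estimates, both valid for every $y\subseteq[N]$.

\begin{proposition}\label{pr::pair}
For every $d$-element set $a\subseteq[N]$,
$$
\Pr(a\cup x_1=y)\le p,\qquad \Pr(x_1\cup x_2=y)\le p^2.
$$
\end{proposition}

\begin{proposition}\label{pr::list}
$\Pr(|V_y|=n)\le(etp)^n$ for every $n\ge1$.
\end{proposition}

To deduce the theorem, let $N$ be the least positive integer with $et(N+1)2^{-N/2}\le2^{-\sqrt N}$, and let $L=\lceil\sqrt N\rceil$. Then $N+L=2\log_2t+O(\sqrt{\log t})$. By Proposition~\ref{pr::list}, the probability that $|V_y|>L$ for some $y$ is at most
\begin{equation}\label{eq::union}
2^N\sum_{n=L+1}^{t}2^{-n\sqrt N}<2^{N-L\sqrt N}\le1.
\end{equation}
So some code has $|V_y|\le L$ for all $y$. With this code the algorithm makes at most $N+L$ tests.

\begin{proof}[Proof of Proposition~\ref{pr::pair}]
A set $b$ with $a\cup b=y$ is determined by $a\cap b$. Hence there are at most $2^d\le z^{-d}$ such sets, which gives the first bound.

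For the second bound, consider all ordered pairs of sets $(b,b')$, of any sizes, with $b\cup b'=y$. Each element of $y$ lies in $b$ only, in $b'$ only, or in both. Therefore
$$
\sum_{b\cup b'=y}z^{|b|+|b'|}=(2z+z^2)^{|y|}=1.
$$
A pair of $d$-element sets contributes $z^{2d}$ to this sum, so there are at most $z^{-2d}$ such pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr::list}]
Every item of $V_y$ has a neighbor in $V_y$. So if $|V_y|=n$, there are an $n$-element set $U\subseteq[t]$ and a map $f\colon U\to U$ without fixed points such that all pairs $\{i,f(i)\}$ are edges of $H_y$. The number of choices of $U$ and $f$ is at most $\binom tn n^n\le(et)^n$.

Fix $U$ and $f$. Go through the pairs $\{i,f(i)\}$ in a fixed order, revealing each codeword when it is first needed. Suppose that the current pair needs $\ell\in\{0,1,2\}$ new codewords. By Proposition~\ref{pr::pair}, given the codewords revealed earlier, it is an edge with probability at most $p^\ell$. The numbers $\ell$ add up to $n$, so all the pairs are edges with probability at most $p^n$.
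\end{proof}
This completes the proof of Theorem~\ref{th::2def}.
\end{proof}

The list size $L$ can be chosen differently. With $N/L$ in place of $\sqrt N$, the computation~\eqref{eq::union} gives a code with $\max_y|V_y|\le L$ whenever $1\le L\le N$ and
$$
et(N+1)\le2^{N/2-N/L}.
$$
A constant $L>2$ gives the rate $1/2-1/L$ with a second stage of bounded size, as in~\cite{v2019}. Alternatively, take $L=N$ and search $V_y$ by a one-stage algorithm. Since $N_1(n,2)=O(\log n)$~\cite{cs}, this yields $N_2(t,2)\le2\log_2t+O(\log\log t)$.

The proof also covers the case of \textit{at most} two defectives. Add to $V_y$ the items $i$ with $x_i=y$, allow $f(i)=i$, and note that $\Pr(x_i=y)\le1/\binom Nd\le p$.

\section{Proof for $s$ defectives}\label{sec::sDef}

Fix $s$, and let $1\le\ell\le s$. Call a number $c>0$ \textit{$\ell$-admissible} if some $z>0$ satisfies
\begin{equation}\label{eq::adm}
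(1+z)^\ell\le2,\qquad(1+z)^{s-\ell}\le cz.
\end{equation}
The next lemma is the general form of the argument above. This section uses it with $m=s$, and Section~\ref{sec::m} with $m=\lfloor s/2\rfloor+1$.

\begin{lemma}\label{lem::main}
Let $1\le m\le s$. If $c$ is $\ell$-admissible for every integer $\ell$ with $s-m<\ell\le s$, then
$$
R_2(s,m)\ge\log_2(1+1/c).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem::main}]
Put $\rho=\log_2(1+1/c)$. Fix $0<\varepsilon<\rho/2$ and an integer $L>1/\varepsilon$, and let $N=\lceil(\log_2t)/(\rho-2\varepsilon)\rceil$. Choose $d$ by applying~\eqref{eq::d} to $1/c$, and take a random code of weight $d$. Set
$$
p=c^d\Big/\binom Nd\le(N+1)2^{-\rho N}.
$$
Then $tp\le2^{-\varepsilon N}$ for large $t$.

\begin{proposition}\label{pr::tuple}
Let $c$ be $\ell$-admissible, and let $u,y\subseteq[N]$ with $|u|\le(s-\ell)d$. Then
$$
\Pr(u\cup x_1\cup\dots\cup x_\ell=y)\le p^\ell.
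$$
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr::tuple}]
We may assume that $u\subseteq y$. Take $z$ from~\eqref{eq::adm}, and sum $z^{|b_1|+\dots+|b_\ell|}$ over all tuples of sets with $u\cup b_1\cup\dots\cup b_\ell=y$. An element of $u$ may lie in any of the sets $b_i$ or in none, while an element of $y\setminus u$ must lie in at least one. So the sum equals
$$
(1+z)^{\ell|u|}\bigl((1+z)^\ell-1\bigr)^{|y\setminus u|},
$$
which is at most $(1+z)^{\ell(s-\ell)d}\le(cz)^{\ell d}$. A tuple of $d$-element sets contributes $z^{\ell d}$, so there are at most $c^{\ell d}$ such tuples.
\end{proof}

Call a sequence of $s$-element subsets of $[t]$ a \textit{chain} if each member has fewer than $m$ items in the union of the earlier members. Thus each member brings $\ell$ new items, for some $\ell$ with $s-m<\ell\le s$.

Fix $y$ and a chain of length $L$. Its union has some size $n$ with $L\le n\le sL$. Reveal the codewords member by member. At each step apply Proposition~\ref{pr::tuple}, taking for $u$ the union of the codewords of the $s-\ell$ old items of the current member. It follows that all members are edges of $H_y$ with probability at most $p^n$.

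At most $t^n(sL)^{sL}$ chains of length $L$ have a union of size $n$: choose the union first, and then the members inside it. Hence the probability that some $H_y$ contains a chain of length $L$ is at most
$$
2^N(sL)^{sL}\sum_{n=L}^{sL}(tp)^n\le(sL)^{sL+1}2^{(1-\varepsilon L)N}\to0.
$$

For large $t$, use at the first stage a code for which no $H_y$ contains such a chain. Given the outcome $y$, build a chain of edges of $H_y$ until it cannot be extended. Its union has fewer than $sL$ items. It also contains at least $m$ items of every edge of $H_y$, and so at least $m$ defectives. Test these items one by one. The total number of tests is less than $N+sL$, so $R_2(s,m)\ge\rho-2\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

To check admissibility, put
$$
z_a=2^{1/a}-1\quad(a>0),\qquad g(z)=\frac{(1+z)^s}{2z}.
$$
Taking $z=z_\ell$ in~\eqref{eq::adm} shows that
\begin{equation}\label{eq::g}
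g(z_\ell)\le c\ \Longrightarrow\ c\text{ is $\ell$-admissible}.
\end{equation}
The function $g$ is a positive combination of integer powers of $z$, so it is convex for $z>0$. Also, $g(z_s)=1/z_s$.

\begin{theorem}\label{th::sDef}
For every $s\ge3$,
$$
R_2(s)\ge\log_2\left(1+\frac{(s-2)^{s-2}}{(s-1)^{s-1}}\right).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::sDef}]
Let $\zeta=1/(s-2)\le1$ and
\begin{equation}\label{eq::c}
c=\frac{(1+\zeta)^{s-1}}{\zeta}=\frac{(s-1)^{s-1}}{(s-2)^{s-2}}.
\end{equation}
By Lemma~\ref{lem::main}, it suffices to show that $c$ is $\ell$-admissible for $1\le\ell\le s$. If $\zeta\le z_\ell$, then $z=\zeta$ satisfies~\eqref{eq::adm}. Otherwise $z_s\le z_\ell<\zeta$. By~\eqref{eq::g} and convexity, it is then enough to check that $g\le c$ at $\zeta$ and at $z_s$.

At the first point, $g(\zeta)=c(1+\zeta)/2\le c$. At the second, the claim is equivalent to $(1+1/c)^s\le2$. For $s=3$ this reads $125/64\le2$. For $s\ge4$ we have
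$$
c=(s-1)(1+\zeta)^{s-2}\ge2(s-1)\ge3s/2,
$$
and so $(1+1/c)^s\le e^{2/3}<2$.
\end{proof}

The bound in Theorem~\ref{th::sDef} is the right-hand side of~\eqref{eq::old} with $s-1$ in place of $s$. This shift was observed in~\cite{v2019} from the numerical values for small $s$. Table~\ref{table::comp} compares the closed form with those values. The Appendix shows that Theorem~\ref{th::sDef} implies the bound of~\cite{v2019} for every $s\ge3$.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.5}
\caption{Lower bounds on $R_2(s)$}
\label{table::comp}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$ & 3 & 4 & 5 & 6\\
\hline
\cite{v2019}, rounded & 0.3219 & 0.199 & 0.145 & 0.114\\
\hline
Theorem~\ref{th::sDef} & $\log_2\frac54$ & $\log_2\frac{31}{27}$ & $\log_2\frac{283}{256}$ & $\log_2\frac{3381}{3125}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Finding a part of the defectives}\label{sec::m}

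The remaining theorem of~\cite{v2019} is another case of Lemma~\ref{lem::main}. The idea of testing only the items of a greedily chosen family of edges, which we used in that lemma, comes from its original proof.

\begin{theorem}\label{th::m}
$R_2(s,\lfloor s/2\rfloor+1)\ge1/s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::m}]
Take $c=1/z_s$, so that $\log_2(1+1/c)=1/s$. For $m=\lfloor s/2\rfloor+1$, the integers $\ell$ in Lemma~\ref{lem::main} satisfy $s/2\le\ell\le s$. Hence $z_s\le z_\ell\le z_{s/2}$. At the endpoints of this interval,
$$
g(z_s)=c,\qquad g(z_{s/2})=\frac{2}{z_{s/2}}=\frac{2}{2z_s+z_s^2}\le c.
$$
Convexity gives $g(z_\ell)\le c$, and~\eqref{eq::g} applies.
\end{proof}

\section{Conclusion}\label{sec::conclusion}

The three theorems of~\cite{v2019} follow from one weighted count and a union bound. The rates are those of~\cite{v2019}. Our contribution is the shorter proof, which also gives a closed form for $s\ge3$ and an explicit error term for $s=2$. The argument does not decide whether $R_2(s)=1/s$ for any $s\ge3$.

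\appendix

This comparison is not used in any proof above. Let $s\ge3$, and let $h$ be the binary entropy function. Theorem~4 of~\cite{v2019} bounds $R_2(s)$ from below by
$$
B(s)=\sup_{0<w<1}\,\min_{0\le k<s}\,\min_{i=1,2}\underline R_i(s,k,w).
$$
We need only the definition of $\underline R_2$, which is
$$
\underline R_2(s,k,w)=\inf_q\frac{A(s-k,w,q)-kw\,h\bigl(\frac q{kw}\bigr)+h(q)}{s-k}.
$$
The infimum is taken over $w\le q\le\min\{1,(s-k)w,kw/2\}$. Here $A(\ell,w,q)$ is the exponential decay rate of the probability that $\ell$ random codewords of weight $wN$ have a union of size $qN$. In particular, $A(1,w,w)=0$.

Take $k=s-1\ge2$. The range of $q$ is then the single point $w$. The number $c$ in~\eqref{eq::c} satisfies $\log_2c=(s-1)h\bigl(\frac1{s-1}\bigr)$. By the concavity of the logarithm,
\begin{align*}
\underline R_2(s,s-1,w)&=h(w)-w\log_2c\\
&=w\log_2\frac1{cw}+(1-w)\log_2\frac1{1-w}\\
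&\le\log_2(1+1/c).
\end{align*}
Hence $B(s)\le\log_2(1+1/c)$, and Theorem~\ref{th::sDef} gives $R_2(s)\ge B(s)$.

\end{document}
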